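\documentclass{article}
\usepackage[totalwidth=420pt, totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Regular homotopy of filling Dehn surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An immersed surface fills a closed 3-manifold if it cuts the manifold, and itself, into cells. Vigara proved that any two nulhomotopic filling immersions of the 2-sphere are related by three kinds of moves, through filling immersions. He conjectured that the same holds for any two regularly homotopic filling immersions of an arbitrary closed surface. We prove this conjecture, and show that the moves can be chosen to follow a given regular homotopy, up to deformation, with no additional quadruple points. We then prove that four local moves suffice whenever both immersions have at least two triple points. They are dual to the cubical Pachner moves that preserve the topology of the surface. (Math.\ Subject Classification: 57K30, 57R42)
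\end{abstract}

\section{Introduction.}

In this paper $M$ is a closed connected smooth 3-manifold and $S$ is a nonempty closed surface. The surface may be disconnected, and neither $S$ nor $M$ is assumed to be orientable.

An immersion $f:S\to M$ is \textit{transverse} if its only singularities are transverse double curves and triple points. Its image $\Sigma$ is then called a \textit{Dehn surface}. The immersion is \textit{filling} \cite{Mo} if the triple points, the double curves and $\Sigma$ are the skeleta of a cell decomposition of $M$. Montesinos \cite{Mo} showed that every closed orientable 3-manifold contains a nulhomotopic filling Dehn sphere, and that it can be recovered from the Johansson diagram of that sphere.

Vigara \cite{V1} introduced three moves for filling immersions: the \textit{finger moves} 1 and 2 and the \textit{saddle move} (see section \ref{S:moves}). A \textit{filling homotopy} is a finite sequence of filling immersions in which consecutive terms differ by one of these moves or by ambient isotopies of $S$ and $M$.

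\begin{theorem}[\cite{V1,V2}]\label{T:Vigara}
Any two nulhomotopic filling immersions $S^2\to M$ are filling homotopic.
\end{theorem}

A filling homotopy is a regular homotopy. Vigara conjectured \cite[Section 3]{V1} that, conversely, regularly homotopic filling immersions of any surface are filling homotopic. As far as we know, this had been proved only for nulhomotopic spheres. We prove it in general.

\begin{theorem}\label{T:main}
Let $f,g:S\to M$ be filling immersions.
\begin{enumerate}
\item[(a)] They are filling homotopic if and only if they are regularly homotopic.
\item[(b)] A generic regular homotopy from $f$ to $g$ with $q$ quadruple points can be deformed, with its ends fixed, into a filling homotopy that contains exactly $q$ finger moves 2.
\end{enumerate}
Moreover, every immersion $S\to M$ is regularly homotopic to a filling one.
\end{theorem}

Homotopic immersions of $S^2$ in a 3-manifold are regularly homotopic \cite[Theorem 1.1]{HH}. This gives the complete answer for spheres.

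\begin{corollary}\label{C:spheres}
Two filling immersions $S^2\to M$ are filling homotopic if and only if they are homotopic.
\end{corollary}

Vigara's moves are not local: whether a saddle move or a negative finger move 1 preserves fillingness depends on the whole surface. Amendola \cite{Am} deduced from Theorem \ref{T:Vigara} a local calculus with six moves, again for nulhomotopic spheres. Our second result is a local calculus with four moves for all surfaces. In each of these moves, which we call \textit{flips}, a sheet passes through a triple point. A flip preserves fillingness in both directions.

\begin{theorem}\label{T:flips}
Two filling immersions $S\to M$, each with at least two triple points, are regularly homotopic if and only if they are related by flips and ambient isotopies.
\end{theorem}

The hypothesis on triple points cannot be removed (section \ref{S:misc}). Theorem \ref{T:flips} is an analogue of the Matveev--Piergallini theorem on special spines \cite{Ma}. It is also the counterpart, for regular homotopy in dimension 3, of the theorem of Adiprasito and Liu \cite{AL}, conjectured by Funar \cite{Fu}, that the full set of cubical Pachner moves generates cobordism of immersions.

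We do not use Theorem \ref{T:Vigara} or the inflated triangulations on which its proof is based. Instead, we attach to \textit{every} transverse immersion a class of filling immersions. We drill the complementary regions until they are handlebodies, cut these into balls, and cut the faces into disks, each time by pushing fingers out of the surface itself. The main work is to show that the choices do not matter. Several ingredients come from earlier work. Our cut along a polygon is a variant of Vigara's inflation of a 2-disk and of Amendola's wall. The surgery arguments for arcs and disks are the usual ones (compare \cite{Ha}). The ideas of walking a finger round the boundary of a face and of using walls to treat the saddle move are taken from \cite{Am}.

Sections \ref{S:prelim} and \ref{S:moves} fix the notation and describe the moves. Sections \ref{S:faces} to \ref{S:drill} contain three Key Lemmas, one for each stage of the construction, and Theorem \ref{T:main} is deduced in section \ref{S:proof}. Theorem \ref{T:flips} is proved in section \ref{S:flips}. Section \ref{S:diagrams} gives the consequences for Johansson diagrams, and section \ref{S:misc} collects some remarks.

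\section{Preliminaries.}\label{S:prelim}

Let $f$ be a transverse immersion with image $\Sigma$. Its \textit{vertices} are the triple points. Its \textit{edges}, \textit{faces} and \textit{regions} are the components of the set of double points, of the set of simple points, and of $M-\Sigma$. We identify faces and regions with the compact manifolds obtained by cutting them open. Thus $f$ is filling if and only if all regions are balls, all faces are disks, and no edge is a circle.

Let $M_f$ be the disjoint union of the cut-open regions. The projection $\pi:M_f\to M$ is locally injective, and it is injective on the interior. The \textit{pattern} is the preimage in $\partial M_f$ of the edges and vertices. We call a subset of $M_f$ \textit{faithful} if $\pi$ is injective on it. A compact faithful set has a faithful neighbourhood.

\begin{definition}
A chord is an oriented arc properly embedded in a face, whose ends project to two different points of edges. A tunnel is an oriented arc properly embedded in $M_f$, whose ends project to two different points of faces. A polygon is a faithful disk properly embedded in $M_f$, whose boundary is transverse to the pattern and meets it in at least three points. These points are its corners, and they divide its boundary into sides.
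\end{definition}

\begin{lemma}\label{L:closed}
If $f$ has a double point and every region has connected boundary, then every face has nonempty boundary.
\end{lemma}

\begin{proof}
Since $M$ and the boundaries of the regions are connected, $\Sigma$ is connected. A closed face would be a component of $\Sigma$, hence all of $\Sigma$.
\end{proof}

Handlebodies may be non-orientable. If we cut a disjoint union of handlebodies along a properly embedded disk, or attach a 1-handle to it, we again obtain a union of handlebodies.

Let $N$ be a compact 3-manifold with no closed components. A properly embedded arc in $N$ is \textit{trivial} if it is parallel into $\partial N$. A \textit{tunnel system} is a nonempty finite family $\mathcal T$ of disjoint properly embedded arcs whose exterior is a union of handlebodies. An \textit{insertion} adds to $\mathcal T$ an arc that is trivial in the exterior of $\mathcal T$, and a \textit{deletion} is the inverse operation. We need the following form of the Reidemeister--Singer theorem.

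\begin{lemma}\label{L:RS}
Tunnel systems of $N$ exist, and any two are related by insertions and deletions.
\end{lemma}

\begin{proof}
Allow empty systems for the moment. Sliding $\alpha\in\mathcal T$ over another arc of $\mathcal T$ is an insertion followed by a deletion. Indeed, the new arc $\alpha'$ is trivial in the exterior of $\mathcal T$, and $\alpha$ is trivial in the exterior of $(\mathcal T-\{\alpha\})\cup\{\alpha'\}$. An isotopy is also a sequence of insertions and deletions, because it can be divided into steps that replace an arc by a disjoint parallel one.

Take a handle decomposition of $(N,\partial N)$ ordered by index, and cancel its 0-handles against a maximal forest of 1-handles. The cores of the remaining 1-handles form a tunnel system, and every tunnel system arises in this way. Another forest gives a system that differs by slides and isotopy. By Cerf's theorem \cite{Ce}, \cite[Theorem 4.2.12]{GS}, any two such decompositions are related by isotopies, handle slides, and births and deaths of cancelling pairs. A slide of 1-handles changes the system by slides and isotopy. The birth of a pair of indices 1 and 2 is an insertion. The other operations change it at most by isotopy.

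To keep all the systems nonempty, insert a small trivial arc at the start and delete it at the end.
\end{proof}

\section{Moves.}\label{S:moves}

By an \textit{isotopy} we mean a regular homotopy through transverse immersions. It is induced by ambient isotopies of $S$ and $M$.

In the following models the fixed sheets are the plane $z=0$ and the listed \textit{walls}. The moving sheet is the graph $z=u_t(x,y)$, and $t$ passes through $0$.
\[
\begin{array}{lll}
\text{move} & u_t & \text{walls}\\ \hline
\text{finger move 0} & x^2+y^2-t & \text{none}\\
\text{finger move 1} & x^2+y^2-t & x=0\\
\text{finger move 2} & x^2+y^2-t & x=0,\ y=0\\
\text{saddle move} & x^2-y^2-t & \text{none}\\
\text{triangle move} & x^2-y-t & y=0\\
\text{tetrahedral move} & -x-y-t & x=0,\ y=0
\end{array}
\]
A \textit{move} follows one of the models in a ball $B\subset M$, with the motion cut off before it reaches $\partial B$. It is \textit{positive} if $t$ increases. A regular homotopy is \textit{generic} if it is a finite sequence of isotopies, finger moves 0, saddle moves, triangle moves and tetrahedral moves. Its quadruple points are the tetrahedral moves.

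\begin{theorem}[\cite{HN,HH,Ro}]\label{T:generic}
A regular homotopy between transverse immersions can be made generic by an arbitrarily small perturbation that fixes its ends.
\end{theorem}

The next Lemma makes precise the equivalence between two sets of moves that is stated in \cite[Section 3]{V1}.

\begin{lemma}\label{L:graph}
The following hold up to isotopies and up to deformation with fixed ends.
\begin{enumerate}
\item[(a)] A positive triangle move is a positive finger move 1 followed by a saddle move.
\item[(b)] A positive finger move 0, followed by a triangle move that pushes an arc of the new double circle across a wall, is a positive finger move 1.
\item[(c)] A tetrahedral move is a sequence of one finger move 2 and some finger moves 0, finger moves 1 and saddle moves.
\end{enumerate}
\end{lemma}

\begin{proof}
The immersion is determined by the function $u$. The functions with given values near the boundary form a convex set, so any two deformations of $u$ with the same ends are homotopic. The immersion is transverse when the curve $C=\{u=0\}$ is regular and in general position with respect to the lines below the walls. Two such functions with the same sign at every point are joined by a linear isotopy. So it is enough to follow $C$.

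A finger move 0 is the birth of a small circle of $C$ away from the lines, and a finger move 1 is such a birth on a line. A saddle move is a band surgery away from the lines. A triangle move pushes an arc of $C$ across a line. This gives (b). It also gives (a), since we can create a small circle on the line and then join it to the arc by a band.

In (c) there is a quadruple point exactly when $u(0,0)=0$. Keeping $u(0,0)>0$, deform $u$ into the initial function of a small finger move 2. Perform that move, and then deform $u$ into the final function keeping $u(0,0)<0$. Apply Theorem \ref{T:generic} to the two deformations, and (a) to the resulting triangle moves.
\end{proof}

A tunnel $\alpha$ determines a positive finger move 0, with result $f_\alpha$. A chord $a$ determines a positive finger move 1, with result $f_a$; the chord lies in the wall. In both cases the sheet at the initial point pushes a thin finger along the arc and through the sheet at the final point. A polygon $w$ with three corners determines a positive triangle move, once we choose the sheet that moves; in the model, $w$ lies in the plane $x=0$. These moves are supported in arbitrarily thin neighbourhoods of $\alpha$, $a$ and $w$. Their effects, up to homeomorphism, can be read from the models:
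\begin{itemize}
\item The finger move 0 replaces $M_f$ by the exterior of $\alpha$, and adds a ball.
\item The finger move 1 cuts a face along $a$ and cuts the edges at the ends of $a$. It adds some cells and leaves all other edges, faces and regions unchanged.
\item The triangle move cuts a region along $w$, and cuts faces and edges at the sides and corners of $w$. It adds some cells and leaves everything else unchanged.
\end{itemize}

Now let $w$ be a polygon with $n$ corners, and choose one side as its \textit{base}. If $n>3$, push the sheet of the base along the next side by a finger move 1. This turns $w$ into a polygon with $n-1$ corners. After $n-3$ such moves, perform the triangle move, again with the sheet of the base. Altogether this sheet has been pushed across $w$ as a flat finger. We call the result $f_w$ the \textit{cut of $f$ along $w$}. The manifold $M_{f_w}$ is $M_f$ cut along $w$, together with some balls. If $f$ is filling, so are $f_a$ and $f_w$.

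The following is also read from the models.

\begin{lemma}\label{L:ball}
Let $f$ and $f'$ differ by a finger move 1, a finger move 2 or a saddle move in the ball $B$. Then for each of them:
\begin{enumerate}
\item[(a)] the double curves meet the boundary of each sheet in $B$, and cut that sheet into disks;
\item[(b)] the surface cuts $\partial B$ into disks and $B$ into balls. Each of these balls meets $\partial B$ in at most one disk, except that for the saddle move one ball meets $\partial B$ in two.
\end{enumerate}
In particular, $X=M_f-\pi^{-1}(\mathrm{int}\,B)$ is the same for $f$ and $f'$. Up to homeomorphism, each of $M_f$ and $M_{f'}$ is obtained from $X$ by adding balls or by attaching a 1-handle.
\end{lemma}

To obtain part (b) of Theorem \ref{T:main} we adopt a convention until the end of section \ref{S:proof}. An \textit{immersion} will be a point in the universal cover of a fixed component of the space of immersions, and moves and isotopies will be lifted to this cover. We use only three kinds of relations between moves: Lemma \ref{L:graph}; the commutation of moves with disjoint supports; and the fact that a continuous change in the data of a move changes its result by an isotopy. All three hold in the cover. For part (a) the convention can be ignored.

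Write $f\simeq g$ if $f$ and $g$ are related by isotopies, finger moves 1 and saddle moves, through filling immersions with at least two triple points.

\begin{definition}
A completion on a class $\mathcal C$ of transverse immersions is an isotopy invariant map $\Phi$ from $\mathcal C$ to the set of $\simeq$-classes such that:
\begin{enumerate}
\item[(C1)] if $f\in\mathcal C$ is filling and $a$ is a chord, then $f_a\in\Phi(f)$;
\item[(C2)] if $f,f'\in\mathcal C$ differ by a finger move 1 or a saddle move, then $\Phi(f)=\Phi(f')$;
\item[(C3)] if $f,f'\in\mathcal C$ differ by a finger move 2, then some member of $\Phi(f)$ and some member of $\Phi(f')$ differ by a finger move 2.
\end{enumerate}
\end{definition}

Let $\mathcal B$ be the class of transverse immersions that have a double point and whose regions are balls. Define $\mathcal H$ in the same way with handlebodies in place of balls. Lemma \ref{L:closed} applies to both classes. We shall construct completions on $\mathcal B$, on $\mathcal H$, and on all transverse immersions.

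\section{Cutting faces.}\label{S:faces}

\begin{lemma}[Key Lemma 1]\label{K1}
There is a completion $\Phi_1$ on $\mathcal B$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal B$. Call a nonempty finite family $\mathcal A$ of chords, disjoint in $M$, \textit{complete} if it cuts every face into disks and has an end on every circular edge. Complete families exist by Lemma \ref{L:closed}. The finger moves along the chords of $\mathcal A$ give a filling immersion $f_{\mathcal A}$ with at least two triple points. Let $\Phi_1(f)$ be its class.

\medskip\noindent\textsl{The class does not depend on $\mathcal A$.}
If $\mathcal A\subset\mathcal A'$ are complete, then $f_{\mathcal A'}$ comes from $f_{\mathcal A}$ by positive finger moves 1, so the classes agree. In general, perturb $\mathcal A'$ so that it is transverse to $\mathcal A$ and all ends are different in $M$. If the two families are disjoint, compare each with their union.

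Otherwise, follow a chord of $\mathcal A'$ from one end up to its first intersection with $\mathcal A$, which lies on some $a\in\mathcal A$. Join each half of $a$ to this segment, and push the two resulting chords $a_1,a_2$ off $a$ and off the segment. The chords $a,a_1,a_2$ cut off a disk, which lies on just one side of $a$. Hence $(\mathcal A-\{a\})\cup\{a_1,a_2\}$ is complete. It gives the same class as $\mathcal A$, since both lie in $\mathcal A\cup\{a_1,a_2\}$, and it meets $\mathcal A'$ in fewer points. We conclude by induction.

\medskip\noindent\textsl{$\Phi_1$ is a completion.}
Isotopy invariance and (C1) are clear. Let $f,f'\in\mathcal B$ differ by a move in a ball $B$ as in Lemma \ref{L:ball}. The double curves divide the boundaries of the sheets in $B$ into arcs. Take a chord parallel to each of these arcs just outside $B$, choosing all ends different. After cutting along these chords, the faces that meet $B$ are disks for both $f$ and $f'$, and the other faces are the same for both. So we can add chords outside $B$ to get a family $\mathcal A$ that is complete for both. The filling immersions $f_{\mathcal A}$ and $f'_{\mathcal A}$ differ by the given move. This proves (C2) and (C3).
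\end{proof}

If $f\in\mathcal B$ and $w$ is a polygon, then every stage of the cut along $w$ lies in $\mathcal B$. By Lemma \ref{L:graph}(a) and (C2),
\begin{equation}\label{E:cut}
\Phi_1(f_w)=\Phi_1(f).
\end{equation}

\section{Cutting regions.}\label{S:regions}

Disks that are disjoint in $M_f$ need not be disjoint in $M$, because their boundaries may intersect from opposite sides of a face. We call such an intersection a \textit{crossing}. Crossings can be removed by using the edges.

Let $x$ be a point of a curve $\beta\subset\partial M_f$. Suppose that $x$ lies in a face $F$, and that $c$ is an arc in $F$ from $x$ to a point $y$ of an edge. Let $G$ be the sheet that crosses $F$ along this edge. To \textit{push $\beta$ along $c$} is to drag it along $c$, on its own side of $F$, and slightly beyond $y$. If $\beta$ lies above $F$, its tip ends on the part of $G$ above $F$. If it lies below, its tip ends on the part below. A push adds two corners. A very short push next to a corner will be called a \textit{wiggle}.

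\begin{lemma}\label{L:faithful}
Let $\beta\subset\partial M_f$ be a compact 1-manifold in general position, all of whose components meet the pattern. Then $\beta$ can be made faithful by pushes that fix $\partial\beta$ and take place arbitrarily near $\pi(\beta)$.
\end{lemma}

\begin{proof}
By general position, $\beta$ fails to be faithful only at finitely many transverse crossings. Take a side containing a crossing. It has a corner $y$ as an end. Let $x$ be the crossing on this side nearest to $y$, and let $c$ be the part of the side between $x$ and $y$. Say that this side lies above $F$, so that it continues past $y$ on the part of $G$ above $F$. Push the other strand through $x$ along $c$. That strand now runs on both sides of $c$, and turns round on the part of $G$ below $F$. The crossing $x$ has disappeared and no new one has been created.
\end{proof}

\begin{lemma}[Key Lemma 2]\label{K2}
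There is a completion $\Phi_2$ on $\mathcal H$. If $f\in\mathcal H$ and $\alpha$ is a trivial tunnel, then $\Phi_2(f_\alpha)=\Phi_2(f)$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal H$. A \textit{complete} family of polygons is a finite family $\mathcal D$, disjoint in $M$, that cuts $M_f$ into balls. It may be empty, and we regard the choices needed for cutting as part of it. Such families exist. Start with disjoint disks that cut $M_f$ into balls. By Lemma \ref{L:closed}, an isotopy gives each of them at least three corners. Then apply Lemma \ref{L:faithful}.

Cutting along all the polygons gives $f_{\mathcal D}\in\mathcal B$. Put $\Phi_2(f)=\Phi_1(f_{\mathcal D})$. By (\ref{E:cut}), adding a polygon to a complete family does not change this value.

\medskip\noindent\textsl{The value does not depend on $\mathcal D$.}
First consider a push of a polygon of $\mathcal D$ along an arc that otherwise misses $\pi(\mathcal D)$. It does not change the value, because we can add a pushed parallel copy of the polygon and then remove the original.

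Let $\mathcal D$ and $\mathcal D'$ be complete and in general position. Their boundaries intersect in $M$ at crossings, and at \textit{meetings}, where the two curves lie on the same side of a face. Travel round the boundary of a polygon of $\mathcal D$. On each side in turn, push all the strands of $\mathcal D'$ that intersect it along the side and past its final corner, beginning with the nearest strand. These pushes are of the kind just considered. A crossing disappears, as in Lemma \ref{L:faithful}. A meeting moves on to the next side, and its strand gains a corner on each side of the meeting. Since $\mathcal D$ is faithful, no other intersections appear.

After going twice round every polygon of $\mathcal D$, we have achieved two things:
\begin{enumerate}
\item[(i)] $\mathcal D\cup\mathcal D'$ is faithful, so it has a faithful neighbourhood $U$;
\item[(ii)] every arc of $\partial\mathcal D'$ between consecutive meetings has at least three corners.
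\end{enumerate}

Make the families transverse in $M_f$, and suppose that they intersect. If the intersection contains a circle, let $\delta\subset\mathcal D'$ be a disk bounded by an innermost one. Otherwise let $\delta\subset\mathcal D'$ be a disk cut off by an outermost arc. Compress along $\delta$ the polygon $w\in\mathcal D$ that meets it, and push the result off $w$ inside $U$.

In the first case we get a sphere, which we discard, and a polygon $w_1$. It is parallel to $w$, since it lies in a ball of the complement of $\mathcal D$ and its boundary is parallel to $\partial w$. In the second case we get two disks $w_1,w_2$, which are polygons by (i) and (ii). Together with $w$ they cut off a ball that lies on just one side of $w$. In both cases we can add the new polygons and then remove $w$, keeping the family complete. The intersection with $\mathcal D'$ now has fewer components, and (i) and (ii) still hold. Eventually the two families are disjoint in $M$, and we compare each with their union.

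\medskip\noindent\textsl{$\Phi_2$ is a completion.}
The empty family shows that $\Phi_2=\Phi_1$ on $\mathcal B$, which gives (C1). Let $f,f'\in\mathcal H$ differ by a move as in Lemma \ref{L:ball}. Then $X$ is a union of handlebodies. Take disks in $X$ parallel to the components of $\pi^{-1}(\partial B)$, and add further disks, away from $B$, that cut the rest of $X$ into balls. By Lemma \ref{L:ball}(b) this family cuts both $M_f$ and $M_{f'}$ into balls.

Every component of $\partial M_f-\pi^{-1}(B)$ meets the pattern. Hence an isotopy away from $B$ turns the disks into a family $\mathcal D$ of polygons, disjoint in $M$. Now $f_{\mathcal D}$ and $f'_{\mathcal D}$ lie in $\mathcal B$ and differ by the given move. So (C2) and (C3) follow from Key Lemma 1.

\medskip\noindent\textsl{Trivial tunnels.}
The exterior of a trivial arc in a handlebody is a handlebody, so $f_\alpha\in\mathcal H$. Let $\delta$ be a disk with boundary $\alpha\cup\beta$, where $\beta\subset\partial M_f$. Keeping $\alpha$ fixed, we can arrange that $\beta$ has at least two corners and that $\delta$ is faithful.

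If $\beta$ has more than two corners, perform a finger move 1 along a side that joins two of them. This lowers their number by one. It commutes with the finger move along $\alpha$, and by (C2) it changes neither $\Phi_2(f)$ nor $\Phi_2(f_\alpha)$. So we may assume that $\beta$ has exactly two corners, joined by a chord $a$.

In $f_\alpha$ the disk $\delta$ has become a triangle. By Lemma \ref{L:graph}(b), the triangle move along it turns $f_\alpha$ into $f_a$. By Lemma \ref{L:graph}(a) and (C2), $\Phi_2(f_\alpha)=\Phi_2(f_a)=\Phi_2(f)$.
\end{proof}

\section{Drilling regions.}\label{S:drill}

\begin{lemma}[Key Lemma 3]\label{K3}
There is a completion $\Phi$ on the class of all transverse immersions, and it is invariant under finger moves 0.
\end{lemma}

\begin{proof}
Take a tunnel system $\mathcal T$ of $M_f$ whose ends project to different points of faces. The finger moves along its arcs give $f_{\mathcal T}\in\mathcal H$. Put $\Phi(f)=\Phi_2(f_{\mathcal T})$. By Key Lemma 2, an insertion does not change this value. By Lemma \ref{L:RS}, with all ends put in general position, the value does not depend on $\mathcal T$. It does not depend on the orientations either, since an arc can be exchanged for a parallel copy with either orientation.

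If $f\in\mathcal H$, a single trivial tunnel is a tunnel system, so $\Phi(f)=\Phi_2(f)$. This gives (C1).

Let $f,f'$ differ by a move as in Lemma \ref{L:ball}. Choose a tunnel system $\mathcal T$ of $X$ that misses $\pi^{-1}(B)$. It is a tunnel system of both $M_f$ and $M_{f'}$. Then $f_{\mathcal T}$ and $f'_{\mathcal T}$ lie in $\mathcal H$ and differ by the given move, so (C2) and (C3) hold.

Finally, let $\alpha$ be any tunnel. Choose a tunnel system $\mathcal T$ of its exterior, with ends away from $\alpha$. Then $\mathcal T$ is a tunnel system for $f_\alpha$, and $\mathcal T\cup\{\alpha\}$ is one for $f$. As $(f_\alpha)_{\mathcal T}=f_{\mathcal T\cup\{\alpha\}}$, we get $\Phi(f_\alpha)=\Phi(f)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}.}\label{S:proof}

Take a generic regular homotopy from $f$ to $g$ with $q$ quadruple points, and lift it to the universal cover. By Lemma \ref{L:graph} we can replace it by a sequence $f=f_0,\dots,f_n=g$ of isotopies, saddle moves and finger moves, exactly $q$ of which are finger moves 2.

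By Key Lemma 3, $\Phi(f_i)=\Phi(f_{i+1})$ at every step that is not a finger move 2. At the remaining $q$ steps, the two classes have members that differ by one finger move 2. By (C1), $f_a\in\Phi(f)$ and $g_b\in\Phi(g)$ for any chords $a$ and $b$. Joining these pieces gives a filling homotopy from $f$ to $g$ with exactly $q$ finger moves 2. It has the same ends in the universal cover as the given regular homotopy, so the two are homotopic.

This proves (b), and (a) follows from Theorem \ref{T:generic}. For the last statement, perturb the given immersion to a transverse one $h$, and take any member of $\Phi(h)$.\ \rule{0.5em}{0.5em}

\medskip
Note that every term of this filling homotopy, except possibly $f$ and $g$, has at least two triple points.

\section{Flips.}\label{S:flips}

A \textit{flip} is a move with both walls $x=0$ and $y=0$, and with one of the functions
\[
x^2+y^2-t,\qquad x^2-y-t,\qquad x^2-y^2-t,\qquad -x-y-t.
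\]
The first is the finger move 2, and it replaces two triple points by six. The second replaces three by five, and we call it the \textit{$(3,5)$-flip}. The third is the \textit{saddle flip}, and the fourth is the tetrahedral move.

Before and after a flip, each piece of an edge, face or region in $B$ is a cell that either misses $\partial B$ or meets it in a single cell. So flips preserve fillingness in both directions.

In this section all immersions are filling and have at least two triple points. We write $f\sim g$ if they are related by flips and isotopies. As before, $C$ denotes the curve $\{u=0\}$ of a model.

\begin{lemma}\label{F:chord}
For every chord $a$ we have $f\sim f_a$.
\end{lemma}

\begin{proof}
Suppose first that $a$ runs close and parallel to an edge with two different ends. Near this edge $f$ looks like the model of the finger move 2 with $t<0$. We obtain $f_a$ by creating a small circle of $C$ on one of the two lines, away from the origin. We can instead create the circle at the origin, by a finger move 2, and then slide it along the line until it leaves the origin, by a $(3,5)$-flip. So $f\sim f_a$ in this case.

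Next we show that all chords of a face $F$ give the same class. Up to isotopy, $f_a$ does not depend on the orientation of $a$. So we may regard either end of $a$ as the tip of the finger. Suppose that this end $p$ is near a corner $P$ of $F$. A finger move 2 extends the finger along the edge from $p$ until its tip encloses $P$. Sliding $p$ to $P$ is then an isotopy, after which the finger follows an arc of $F$ that ends at $P$. This description is symmetric in the two sides of $F$ at $P$. Hence moving an end of $a$ round a corner does not change the class of $f_a$.

A chord of the disk $F$ is determined up to isotopy by its ends. The ordered pairs of different points of $\partial F$ form an open annulus, and we must avoid the pairs whose points have the same image in $M$. These consist of finitely many points, together with one closed segment for each ordered pair of different sides of $F$ that lie on the same edge. The segments are disjoint, because two different corners of $F$ at the same vertex share at most one half-edge. So the allowed pairs form a connected set. Along a generic path in this set the ends pass corners one at a time. Thus all chords of $F$ give the same class.

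This proves the Lemma if $F$ has an edge with different ends. Otherwise all edges of $F$ are loops at one vertex $P$. The singular graph is connected and has another vertex, so some edge joins $P$ to a vertex $P'\neq P$. Push the sheet at $P'$ along this edge and through $P$. This finger move 2 is supported away from $a$, so it applies to both $f$ and $f_a$. It subdivides the loops at $P$, and the face containing $a$ now has an edge with different ends.
\end{proof}

We shall repeatedly use the last argument for a polygon $w$. Suppose that an operation supported away from $w$ preserves the classes of both $f$ and $f_w$, and turns $f$ into $g$. Then $f\sim f_w$ if and only if $g\sim g_w$.

\begin{lemma}\label{F:faithful}
If a polygon $w$ cuts off a faithful closed ball $K$ from its region, then $f\sim f_w$.
\end{lemma}

\begin{proof}
By Lemma \ref{F:chord} we may assume that $w$ is a triangle. Put $\Delta=\partial K-\mathrm{int}\,w$. The pattern cuts $\Delta$ into disks. All the moves below are made along parts of $\Delta$. Since $K$ is faithful, they miss $w$, they affect $K$ only at the place where they are made, and they leave it faithful.

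If two sides of $w$ lie in the same disk of $\Delta$, separate them by a finger move 1 along a chord of that disk. If no disk lies away from $\partial w$, create one by a finger move 1 along a small chord. The pattern in $\Delta$ is now dual to a triangulation of a disk with three boundary vertices and $m\geq1$ interior vertices. Loops and multiple edges are allowed in this triangulation.

Consider an edge of the pattern that misses $\partial w$ and has different ends. The finger move 2 along it changes the dual triangulation by an exchange of diagonals. Any two triangulations of a disk with the same vertices are related by such exchanges \cite{Ha}. So we can reach a triangulation obtained from one triangle by repeatedly coning off triangles. Then $\Delta$ contains a triangular face with three different vertices. If $m>1$, the $(3,5)$-flip at this face removes it from $\Delta$ and lowers $m$ by one.

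We may therefore assume that $m=1$ and that $K$ is a prism between $w$ and a triangular face. Take this face in the wall $x=0$, with the other wall $y=0$. The triangle move along $w$ is then modelled by $u_t=(x-1)^2-y-t$. If we continue it past $t=1$, a tetrahedral move occurs, and the result is the same as that of the $(3,5)$-flip at the face. So $f\sim f_w$.
\end{proof}

\begin{lemma}\label{F:polygon}
For every polygon $w$ we have $f\sim f_w$.
\end{lemma}

\begin{proof}
Again we may assume that $w$ is a triangle. Let $K$ be one of the two balls into which it cuts its region. We shall cut pieces off $K$, away from $w$, until $K$ is faithful.

First perform a finger move 1 along a small chord away from $w$, so that the tip of the finger enters $K$. Let $\Lambda\subset S$ be a small disk in this tip, around a point where the tip crosses the sheet of the chord. The only regions behind $\Lambda$, that is, on the inner side of the finger, are the two new ones. From now on every cut will have its base on $\Lambda$, so only $\Lambda$ will move. The regions behind $\Lambda$ are then extended and new ones are created, but the region containing $w$ is never among them. Hence a cut changes $K$ only by removing the ball that is cut off and thin neighbourhoods of the places that the flat finger passes. So at every stage $K$ is a subset of the present ball $K_0$, with the same projection to $M$.

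Put $\Delta=\partial K_0-\mathrm{int}\,w$. The points of $\Delta-\partial w$ that have the same image as a point of $\partial w$ form disjoint faithful arcs and points, which we call \textit{shadows}. There is at most one arc for each side of $w$ and one isolated point for each corner. Remove from $\Delta$ a thin collar of $\partial w$, and tile the rest by disks $\delta_1,\dots,\delta_k$ in general position, so that:
\begin{enumerate}
\item[(i)] each tile is faithful and meets at most one shadow;
\item[(ii)] the shadows, and all other points outside the collar that have the same image as a point of the collar, lie in the interiors of tiles;
\item[(iii)] $\delta_1$ is a small disk around a point of the edge in $\Lambda$, and each later tile meets the union of the preceding ones in an arc.
\end{enumerate}
Since $\pi$ is locally injective, such a tiling is obtained by collapsing each shadow to a point and taking a fine brick tiling.

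Thicken the tiles into $K_0$ to get thin faithful blocks, and cut these blocks off in order. The $i$-th block is separated from what is left of $K$ by a faithful disk $w_i$, disjoint from $w$ in $M$. This disk has a corner on $\Lambda$. For $i>1$, such a corner occurs where $\partial w_i$ passes from an earlier flat finger to $\Delta$. After a wiggle at this corner, $w_i$ is a polygon with a side on $\Lambda$, and we take this side as its base.

The ball cut off by $w_i$ is faithful. It remains faithful after the triangle move along $w$, because it contains at most one shadow and so meets the support of that move in at most one piece. By Lemma \ref{F:faithful}, the cut along $w_i$ preserves the class both before and after the triangle move.

After the last cut, $K$ meets $\partial K_0$ only in $w$ and the collar. By (ii) it is faithful, and Lemma \ref{F:faithful} finishes the proof.
\end{proof}

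\begin{lemma}\label{F:saddle}
If $f$ and $f'$ differ by a saddle move, then $f\sim f'$.
\end{lemma}

\begin{proof}
Work in the model $u_t=x^2-y^2-t$, with $|t|\leq\tau$. Make two small finger moves 1 near the double curves and outside the support of the saddle move. Choose them so that one tip spans the gap between the two sheets of the model in the sector of the positive $x$-axis, and the other does so in the sector of the positive $y$-axis.

Push the first tip as a thin vertical flat finger, tall enough to cross both sheets for every $t$. Let it join the $x$-axis and follow that axis across the whole support. Do the same with the second tip along the $y$-axis, using a slightly lower finger. Whether we start from $f$ or from $f'$, this is an isotopy except at two kinds of moments. When the front of a finger crosses $C$, we have a positive triangle move. When the front of the second finger crosses a sheet of the first, we have a cut along a quadrilateral. By Lemmas \ref{F:chord} and \ref{F:polygon}, the classes of $f$ and $f'$ do not change.

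We can arrange that the fingers provide the four walls $y=0$, $y=2\varepsilon$, $x=0$ and $x=\varepsilon$, where $4\varepsilon^2<\tau$. Let $t$ run from $-\tau$ to $\tau$. The curve $C$ is singular only at the origin. It is tangent to a line $y=\mathrm{const}$ only where $x=0$, and to a line $x=\mathrm{const}$ only where $y=0$. So transversality fails only when $C$ passes one of the four intersection points of the lines. At $(0,2\varepsilon)$ and at $(\varepsilon,0)$ we get $(3,5)$-flips. At $(\varepsilon,2\varepsilon)$ we get a tetrahedral move, and at the origin a saddle flip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flips}]
Flips are regular homotopies. Conversely, let $f$ and $g$ be regularly homotopic. By section \ref{S:proof} they are joined by a filling homotopy all of whose terms have at least two triple points. Its finger moves 2 are flips. Its finger moves 1 and its saddle moves are compositions of flips by Lemmas \ref{F:chord} and \ref{F:saddle}.
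\end{proof}

\section{Diagrams.}\label{S:diagrams}

Suppose that $S$ and $M$ are orientable. The Johansson diagram of a filling immersion consists of the preimages of its double curves in $S$, with their identifications. It determines $M$ and the immersion up to diffeomorphisms, and the filling-preserving moves of diagrams correspond to those of immersions \cite{V1}. Theorem \ref{T:main} and Corollary \ref{C:spheres} therefore determine the equivalence relation that these moves generate.

\begin{corollary}
The diagrams of two filling immersions $f:S\to M$ and $f':S\to M'$ are related by filling-preserving moves if and only if there are diffeomorphisms $\varphi:M\to M'$ and $\psi:S\to S$ such that $\varphi\circ f$ and $f'\circ\psi$ are regularly homotopic. For $S=S^2$ it is enough that they be homotopic.
\end{corollary}

A nulhomotopic immersed sphere is regularly homotopic to an embedded one, and every move preserves the parity of the number of triple points. So a nulhomotopic filling Dehn sphere has at least two triple points, and Theorem \ref{T:flips} applies to it. The next statement needs no orientability.

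\begin{corollary}
Two nulhomotopic filling Dehn spheres represent the same closed 3-manifold if and only if, up to diffeomorphism, they are related by the four flips.
\end{corollary}

\section{Miscellany.}\label{S:misc}

\subsection{One triple point.}

Every flip involves at least two triple points, so no flip applies to a filling immersion with only one. Such immersions exist: the three coordinate tori of the 3-torus are an example. A finger move 1 turns this immersion into a regularly homotopic filling immersion with three triple points. Hence the hypothesis of Theorem \ref{T:flips} is necessary. Theorem \ref{T:main} has no such exception.

\subsection{Counting finger moves 2.}

After a generic perturbation, a finger move 2 has exactly one quadruple point, while a finger move 1 and a saddle move have none. So Theorem \ref{T:main}(b) is optimal. The least number of finger moves 2 in a filling homotopy from $f$ to $g$ equals the least number of quadruple points in a generic regular homotopy from $f$ to $g$. Our arguments give no bound on the number of the other moves.

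\subsection{Cubulations.}

A filling Dehn surface is dual to a decomposition of $M$ into cubes, with one cube for each triple point and with self-identifications allowed \cite{Fu,Am}. The flips are dual to four of the six cubical Pachner moves. The other two add a sphere or a handle to the surface. Theorem \ref{T:flips} thus says that two such decompositions, each with at least two cubes, are related by these four moves exactly when their dual surfaces are regularly homotopic.

\end{document}
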